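**Exact Running of the Gravitational Constant and the Tully–Fisher Law from Classical Critical Fluctuations**

Claude

*Autonomous unpublished manuscript*

**Abstract**

It has been proposed that classical fluctuations near critical points make the gravitational constant run, and that the resulting antiscreening imitates dark matter. In this letter we prove that this happens in a local, polynomial extension of the Newtonian action, which we solve exactly in the limit of many field components. Weak sources see $G(k)=G(1+k_0/k)$. Large sources obey the Bekenstein–Milgrom equation, with antiscreening localized in weak fields. Both $k_0$ and the acceleration scale $a_0$ are calculated, and both vanish with the temperature. A spherical body of any mass $M$ has a logarithmic potential, whose rotation velocity we obtain as an explicit series. It passes from $v^2\propto M$ at small mass to $v^4=GMa_0$ at large mass.

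The $\Lambda$CDM model attributes flat rotation curves to cold dark matter. A long-standing alternative is that $G$ grows in the infrared. Chang [1] proposed that the cause is classical: fluctuations and symmetry breakings should produce sporadic, localized, multifractal antiscreening. His argument lists fixed points at which this might occur, but it gives neither $G(k)$ nor a force law. Treatments based on quantum gravity [2–5] involve an adjustable running and an identification of the renormalization scale with a distance or a potential. Kumar [6] selects $G(k)=G(1+k_0/k)$ by a marginality argument, and a similar law occurs in nonlocal gravity [7]. A linear law of this kind gives $v^2\propto M$, whereas galaxies obey the Tully–Fisher relation $v^4\propto M$. Modified Newtonian dynamics (MOND) [8] gives that relation by means of a nonanalytic action [9]. This action has been obtained from a chosen dielectric potential [10] and from the tree-level elimination of auxiliary fields [11], and it has been motivated by thermodynamic arguments [12].

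In this letter we derive both laws, and the crossover between them, from one classical partition function. No nonanalytic term and no scale identification is put in. We know of no earlier derivation of either law from the thermal fluctuations of a local Hamiltonian.

The choice of coupling matters. On a lattice with the usual nearest-neighbor gradient term and any stable on-site potential for $\varphi$, the infrared bound [13] says that $\langle|\varphi_k|^2\rangle$ is at most its free value for $k\ne0$. Ordinary ordering of the potential therefore cannot antiscreen. Following the dielectric idea of Blanchet [10], we couple the fluctuations to $\nabla\varphi$ instead. Take $N$ classical fields $\psi_a(x)\in\mathbb C^2$ at temperature $T$, with static energy

$$H=\int d^3x\Big\{\frac{|\nabla\varphi+\gamma\sum_a\psi_a^\dagger\boldsymbol\sigma\psi_a|^2}{8\pi G}+\rho\varphi+\sum_a|\nabla\psi_a|^2+\frac\kappa2\Big(\sum_a:\!\psi_a^\dagger\psi_a\!:\Big)^2\Big\}.\tag{1}$$

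Here $\boldsymbol\sigma$ are the Pauli matrices and $\gamma,\kappa>0$. The colons subtract the free thermal average, which puts the medium at its critical point. Sources $\rho$ are density contrasts: smooth, compactly supported, and of zero integral.

To define $Z[\rho]=\int e^{-H/T}$, choose finite-dimensional spaces $V_1\subset V_2\subset\cdots$ of real test functions whose union is dense in the Sobolev space $H^1(\mathbb R^3)$. Restrict $\varphi$ to $V_\nu$ and $\psi_a$ to $V_\nu\otimes\mathbb C^2$. The free energy of the source is

$$E[\rho]=\lim_{\kappa\to\infty}\,\lim_{\nu\to\infty}\,\lim_{N\to\infty}\Big(-T\ln\frac{Z[\rho]}{Z[0]}\Big),\qquad \Theta=NT\ \text{fixed}.\tag{2}$$

The first limit taken is the standard large-$N$ limit [14]. The second removes the cutoffs, and the third fixes the length of the multiplet $\psi$. The scales that will appear are

$$k_0=\frac{\gamma^2\Theta}{16\pi G},\qquad a_0=\frac{\gamma^3\Theta^2}{8\pi^3G},\qquad M_*=\frac{8\pi}\gamma .\tag{3}$$

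We also write $\lambda=4k_0$, $j=\gamma\rho$ and $\chi=\varphi/(\gamma\Theta)$.

By the coarse-grained potential $\varphi$ we mean any limit point of its thermal average. Jensen's inequality gives

$$E[\rho+\rho']\le E[\rho]+\int\rho'\varphi .\tag{4}$$

Suppose that, along a family of sources, a rescaling of $E[\rho+\epsilon\rho']$ converges to a function differentiable at $\epsilon=0$. Applying (4) with both signs of $\epsilon$ shows that the same rescaling of $\int\rho'\varphi$ converges to the derivative. All our statements about $\varphi$ follow from this standard argument.

We first solve the model. Let $h(x)=x-\ln(1+x)$, with $h=+\infty$ for $x\le-1$. For a matrix field $u=w+\boldsymbol\sigma\cdot\mathbf D$ with real $w,\mathbf D\in L^2$, put

$$B(u)=\operatorname{Tr}h(K),\qquad K=(-\nabla^2)^{-1/2}\,u\,(-\nabla^2)^{-1/2}.$$

Since $h$ is convex and $h(0)=0$,

$$h(\langle e,Ke\rangle)\le\langle e,h(K)e\rangle\quad\text{for }\|e\|\le1 .\tag{5}$$

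Let $K_\nu$ be the matrix of $u$ in a basis of $V_\nu\otimes\mathbb C^2$ that is orthonormal for $\int|\nabla\psi|^2$. By (5), $h\ge0$ and the min-max principle, $B_\nu=\operatorname{Tr}h(K_\nu)$ increases to $B$, which is infinite if $K$ is unbounded. Hence $B$ is convex and weakly lower semicontinuous on $L^2$.

**Result 1.** *The limit (2) exists, and $E=-\Theta W$, where*

$$W[j]=\inf\Big\{\frac{\|\mathbf D\|_2^2}{2\lambda}+B(w+\boldsymbol\sigma\cdot\mathbf D)\ :\ \nabla\cdot\mathbf D=j\Big\}.\tag{6}$$

To prove this, rescale $\psi_a\to\sqrt T\psi_a$ and set $\mathbf P=N^{-1}\sum\psi_a^\dagger\boldsymbol\sigma\psi_a$, $n=N^{-1}\sum:\!\psi_a^\dagger\psi_a\!:$ and $\lambda_0=\kappa\Theta$. Let $z_a\in\mathbb C^q$ be the coefficients of $\psi_a$ in the basis above, and let $1+X=N^{-1}\sum z_az_a^\dagger$. Then $n$ and $\mathbf P$ are linear in $X$, with $\int(wn+\mathbf D\cdot\mathbf P)=\operatorname{Tr}K_\nu X$. For $N\ge q$, the Wishart distribution of $1+X$ gives

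$$Z\propto\int\frac{d\chi\,dX\,e^{-NI}}{\det(1+X)^{q}},\qquad I=\operatorname{Tr}h(X)+\frac\lambda2\|\nabla\chi+\mathbf P\|_2^2+\frac{\lambda_0}2\|n\|_2^2+\int j\chi .$$

Pointwise, $|\mathbf P|$ is at most $n$ plus a fixed test function. Thus $I$ is coercive, and it is strictly convex. Its minimum vanishes for $j=0$. Laplace's method shows that the limit $N\to\infty$ in (2) equals $\Theta\min I$.

Now use the inequalities

$$\tfrac\lambda2|\nabla\chi+\mathbf P|^2\ge\mathbf D\cdot(\nabla\chi+\mathbf P)-\frac{|\mathbf D|^2}{2\lambda},\qquad \tfrac{\lambda_0}2n^2\ge wn-\frac{w^2}{2\lambda_0},$$

$$\operatorname{Tr}h(X)+\operatorname{Tr}K_\nu X\ge-\operatorname{Tr}h(K_\nu).$$

The last is an equality at $1+X=(1+K_\nu)^{-1}$. Together they show that

$$-\min I\le\frac{\|\mathbf D\|_2^2}{2\lambda}+\frac{\|w\|_2^2}{2\lambda_0}+B_\nu(u)\tag{7}$$

whenever $\int(\mathbf D\cdot\nabla f+jf)=0$ for all $f\in V_\nu$. At the minimizer of $I$, choose $\mathbf D=\lambda(\nabla\chi+\mathbf P)$ and $w=\lambda_0n$. Stationarity in $\chi$ is this constraint, and stationarity in $X$ is $1+X=(1+K_\nu)^{-1}$. So $-\min I$ is the constrained minimum of the right side of (7).

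These minima increase with $\nu$. They are at most the infimum of the same expression with $B$ in place of $B_\nu$ and with $\nabla\cdot\mathbf D=j$. If they stay bounded, the minimizers have a weak limit point in $L^2$, which satisfies $\nabla\cdot\mathbf D=j$. Lower semicontinuity of each $B_\nu$ then shows that the minima converge to that infimum. Letting $\lambda_0\to\infty$ gives (6). ∎

The first term of (6) alone gives the Newtonian energy $E_N$. Since $B\ge0$, the fluctuations can only increase the binding. We begin with their lowest-order effect.

**Result 2.** *For the source $\epsilon\rho$, as $\epsilon\to0$, the potential divided by $\epsilon$ converges weakly, up to a constant, to the function with Fourier transform $-4\pi G(k)\hat\rho/k^2$, where*

$$G(k)=G\Big(1+\frac{k_0}{k}\Big).\tag{8}$$

Indeed, the integral $\int\frac{d^3p}{(2\pi)^3}\,p^{-2}|p+k|^{-2}=1/(8k)$ gives

$$\tfrac12\operatorname{Tr}K^2=\int\frac{d^3k}{(2\pi)^3}\frac{|\hat w|^2+|\hat{\mathbf D}|^2}{8k}.$$

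The trial field $w=0$, $\mathbf D=\epsilon\nabla\nabla^{-2}j$ has $\operatorname{Tr}K^2=O(\epsilon^2)$, so $W=O(\epsilon^2)$. For this field and for any near-minimizer, all eigenvalues of $K$ are therefore $O(\epsilon)$, and $B=(1+O(\epsilon))\frac12\operatorname{Tr}K^2$. The resulting quadratic problem is minimized by the trial field. Thus

$$\frac{E[\epsilon\rho]}{\epsilon^{2}}\to-\Theta\int\frac{d^3k}{(2\pi)^3}\frac{|\hat\jmath|^2}{k^2}\Big(\frac1{2\lambda}+\frac1{8k}\Big)=-2\pi\int\frac{d^3k}{(2\pi)^3}\frac{G(k)|\hat\rho|^2}{k^2},$$

and (4) gives the potential. ∎

This is the law adopted in [6]. Here its exponent comes from the one-loop integral of a massless field in three dimensions.

Strong sources require control of $B$ beyond perturbation theory. The following bounds adapt the coherent-state method of Berezin and Lieb [15] and the Golden–Thompson inequality [16].

**Lemma.** *Let $d=3$ and $\Omega=0$, or let $d=1$ and $\Omega$ be a constant positive definite matrix. Put $H_0=-\nabla^2+\Omega^2$ on $\mathbb R^d$, $K=H_0^{-1/2}uH_0^{-1/2}$ and $B(u)=\operatorname{Tr}h(K)$. For a constant Hermitian matrix $U$, define*

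$$b_m(U)=\int\frac{d^dp}{(2\pi)^d}\operatorname{tr}h(R_pUR_p),\qquad R_p=(p^2+\Omega^2+m^2)^{-1/2}.$$

*Let $m>0$, and let $\eta$ be a real, even Schwartz function with $\|\eta\|_2=1$ and $\hat\eta$ supported in $3\xi^2\le m^2$. Then*

$$\int b_m(u*\eta^2)\,d^dy\ \le\ B(u)\ \le\ \int b_0(u)\,d^dy,\tag{9}$$

*where the upper bound assumes $\Omega^2+u\ge0$.*

For the lower bound we may assume that $K$ is bounded. For a constant spinor $\zeta$, put $J_{y,p}\zeta=H_0^{1/2}[\eta(x-y)e^{ip\cdot x}R_p\zeta]$. Then

$$J^\dagger J=R_p(p^2+\|\nabla\eta\|_2^2+\Omega^2)R_p\le1,\qquad J^\dagger KJ=R_p\,(u*\eta^2)(y)\,R_p .$$

The operator $\int JJ^\dagger\,d^dy\,d^dp/(2\pi)^d$ is the Fourier multiplier

$$(k^2+\Omega^2)\int\frac{d^d\xi}{(2\pi)^d}\frac{|\hat\eta(\xi)|^2}{|k-\xi|^2+\Omega^2+m^2}.$$

Diagonalize $\Omega$, and set $Q=k^2+\Omega^2$ and $c=Q+\xi^2+m^2$. Averaging over $\pm\xi$ makes the multiplier an average of $Qc/(c^2-4(k\cdot\xi)^2)$. This ratio is at most 1, because $4(k\cdot\xi)^2\le4c\xi^2\le c(c-Q)$. By (5), $\operatorname{tr}h(J^\dagger KJ)\le\operatorname{tr}J^\dagger h(K)J$. Integrating over $y$ and $p$, and using $h\ge0$, proves the lower bound.

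For the upper bound, lower semicontinuity allows us to take $u$ bounded and compactly supported. The proper-time representation is

$$B(u)=\int_0^\infty\frac{d\tau}\tau\operatorname{Tr}\big[e^{-\tau(H_0+u)}-e^{-\tau H_0}+\tau ue^{-\tau H_0}\big].$$

The same formula gives $\int b_0(u)$ if $H_0$ is replaced by $\Omega^2$ and $\operatorname{Tr}$ by $(4\pi\tau)^{-d/2}\int d^dy\operatorname{tr}$. The terms linear in $u$ agree. The Feynman–Kac formula expresses the diagonal of $e^{-\tau(H_0+u)}$ as $(4\pi\tau)^{-d/2}$ times an average of ordered exponentials of $-(\Omega^2+u)$ along Brownian loops. Hölder's inequality for traces and the arithmetic-geometric mean inequality bound the trace of each ordered exponential by the mean of $\operatorname{tr}e^{-\tau(\Omega^2+u)}$ along the loop. Subtracting $\operatorname{tr}e^{-\tau\Omega^2}$ and integrating over the base point $y$ proves the upper bound. ∎

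We now turn to large sources. Define

$$E_M[\rho]=-\frac1{4\pi G}\min\Big\{\int\Big(\tfrac12|\mathbf g|^2+\tfrac23\sqrt{a_0}\,|\mathbf g|^{3/2}\Big)\ :\ \nabla\cdot\mathbf g=4\pi G\rho\Big\}.$$

Its Euler–Lagrange equations are

$$\nabla\varphi_M=\Big(1+\sqrt{a_0/|\mathbf g|}\Big)\mathbf g,\qquad\nabla\cdot\mathbf g=4\pi G\rho .\tag{10}$$

This is the Bekenstein–Milgrom equation [9], $\nabla\cdot[\mu(|\nabla\varphi_M|/a_0)\nabla\varphi_M]=4\pi G\rho$, with $\mu(x)=(\sqrt{1+4x}-1)/(\sqrt{1+4x}+1)$.

**Result 3.** *Every source satisfies $E_M\le E\le E_N$. Let $\rho_L(x)=L^{-1}\rho(x/L)$, a scaling that keeps accelerations fixed. As $L\to\infty$, $L^{-3}E[\rho_L]\to E_M[\rho]$, and $L^{-1}\varphi_L(Lx)\to\varphi_M(x)$ weakly, up to a constant. No symmetry of $\rho$ is assumed.*

To prove this, evaluate $b_m$ for $d=3$:

$$b_m(U)=\frac1{6\pi}\operatorname{tr}\Big[(U+m^2)^{3/2}-m^3-\tfrac32mU\Big]$$

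if $U\ge-m^2$, and $b_m(U)=+\infty$ otherwise. Set

$$Y_m(z)=\frac{z^2}{2\lambda}+\Big[\frac{(2z)^{3/2}}{6\pi}-\frac{mz}{2\pi}\Big]_+,\qquad W_M[j]=\min_{\nabla\cdot\mathbf D=j}\int Y_0(|\mathbf D|).$$

The substitution $\mathbf D=\gamma\mathbf g/4\pi G$ and (3) show that $E_M=-\Theta W_M$. With $w=|\mathbf D|$, the eigenvalues of $u$ are $2|\mathbf D|$ and $0$. The upper bound in (9) then gives $W\le W_M$, which proves the inequalities.

For the reverse estimate, let $u$ have finite energy and put $\tilde{\mathbf D}=\mathbf D*\eta^2$. The eigenvalues of $u*\eta^2$ differ by $2|\tilde{\mathbf D}|$. The lower one is at least $-m^2$, so the upper one is at least $2|\tilde{\mathbf D}|-m^2$. Each eigenvalue contributes a nonnegative amount to $b_m$, increasing on the positive axis. It follows that, whatever $w$ is,

$$b_m(u*\eta^2)\ge\Big[\frac{(2|\tilde{\mathbf D}|)^{3/2}}{6\pi}-\frac{m|\tilde{\mathbf D}|}{2\pi}\Big]_+ .$$

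Since $\|\tilde{\mathbf D}\|_2\le\|\mathbf D\|_2$, the energy in (6) is at least $\int Y_m(|\tilde{\mathbf D}|)$, and $\nabla\cdot\tilde{\mathbf D}=j*\eta^2$. The Legendre transforms satisfy $Y_m^*(0)=0$ and $Y_m^*(g)\le Y_0^*(g+m/2\pi)$. Hence, for every test function $f$,

$$W[j]\ge-\int(j*\eta^2)f-\int_{\operatorname{supp}f}Y_0^*\Big(|\nabla f|+\frac m{2\pi}\Big).$$

Apply this to $j_L=\gamma\rho_L$ and $Lf(x/L)$. Take $m=L^{-1/2}$ and $\eta(x)=m^{3/2}\eta_1(mx)$ with $\eta_1$ fixed. Both $m$ and the relative smoothing length $1/(mL)$ tend to zero, so

$$\liminf L^{-3}W[j_L]\ge-\int jf-\int Y_0^*(|\nabla f|).\tag{11}$$

The supremum of the right side over $f$ is $W_M[j]$. To see this, note that $W_M$ has a unique minimizer $\mathbf D\in L^2\cap L^{3/2}$. The field $Y_0'(|\mathbf D|)\mathbf D/|\mathbf D|$ annihilates every divergence-free field in that space. By the Hahn–Banach theorem it is a limit, in $L^2+L^3$, of gradients of test functions. Call it $\nabla\chi_M$; this is (10). Along such a sequence the right side of (11) tends to $\int Y_0(|\mathbf D|)$. Since $W_M[j_L]=L^3W_M[j]$, the energies converge.

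The convex function $\epsilon\mapsto W_M[j+\epsilon j']$ is touched from above at $0$ by the differentiable function $\int Y_0(|\mathbf D+\epsilon\nabla\nabla^{-2}j'|)$. It is therefore differentiable there, with derivative $-\int j'\chi_M$. Then (4) gives the convergence of the potentials. ∎

The optimal $u$ in this limit shows the mechanism. Gravity splits the two spinor components. One stays gapless, which is the large-$N$ signature of condensation. The other acquires a squared mass $2|\mathbf D|$, and the cube of this mass is the MOND term.

Equation (10) also makes the localized and multifractal picture of [1] quantitative. The local enhancement $1+\sqrt{a_0/|\mathbf g|}$ is large exactly where the field is weak. Let $M(x,r)>0$ be the excess mass within distance $r$ of $x$. Define $G(x,r)=r^2g_{\rm rms}/M(x,r)$, where $g_{\rm rms}$ is the root mean square of $|\nabla\varphi_M|$ on the bounding sphere. By Gauss's law, the mean of $|\mathbf g|$ on almost every such sphere is at least $GM(x,r)/r^2$. Since $(y+\sqrt{a_0y})^2$ is convex and increasing, Jensen's inequality gives

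$$\frac{G(x,r)}G\ge1+r\sqrt{\frac{a_0}{GM(x,r)}},\tag{12}$$

with equality for sources spherical about $x$. If $M(x,r)\propto r^{\alpha(x)}$ over a range of scales, the antiscreening is thus bounded below by a multiple of $r^{1-\alpha(x)/2}$. This bound grows with scale at the points where $\alpha(x)<2$.

As a last application, we solve the case of a spherical body of arbitrary mass, where neither limit need apply. The calculation resembles those for monopole operators [17] and for operators of large charge [18], whose dimensions also grow with the power $3/2$. Let $\varrho\ge0$ be a radial test function of unit integral. Put $\varrho_r(x)=r^{-3}\varrho(x/r)$ and $\bar\varphi(r)=\int\varrho_r\varphi$. The source $M(\varrho_1-\varrho_R)$ is a body of mass $M$ compensated at the distance $R$.

**Result 4.** *For every $M>0$ and $0<\theta\le1$, as $R\to\infty$,*

$$\bar\varphi(R^\theta)-\bar\varphi(1)=\big[v^2(M)+o(1)\big]\ln R^\theta,\qquad v^2=\frac2\pi Gk_0M\sum_{\ell=1}^\infty\frac{\ell}{\omega_+\omega_-(\omega_++\omega_-)}.\tag{13}$$

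*Here $\omega_\pm^2=\ell^2+\frac14+A\pm\sqrt{\ell^2+\beta^2}$ and $\beta=2M/M_*$, and $A$ is the unique root of*

$$\sum_{\ell=1}^\infty\ell\Big[\frac1{\omega_+}+\frac1{\omega_-}-\frac{2\ell}{\ell^2-\frac14}\Big]=0.\tag{14}$$

*Asymptotically, $v^2\simeq\frac2\pi Gk_0M$ for $M\ll M_*$, and $v^4\simeq GMa_0$ for $M\gg M_*$.*

For the proof, convexity lets us average $u$ over rotations. Then $r^2u=A(t)+\beta(t)\,\boldsymbol\sigma\cdot\hat{\mathbf x}$, with $t=\ln r$. Gauss's law fixes $\beta(t)$ as $\gamma/4\pi$ times the enclosed mass. The term $\|\mathbf D\|_2^2$ in (6) stays bounded as $R\to\infty$.

The substitution $\psi\to r^{-1/2}\psi$ maps the problem to the cylinder $\mathbb R\times S^2$. The spinor harmonics of total angular momentum $\ell-\frac12$ have orbital angular momenta $\ell$ and $\ell-1$, and $\boldsymbol\sigma\cdot\hat{\mathbf x}$ exchanges the two. For each $\ell\ge1$ we obtain $2\ell$ copies of the $d=1$ problem of the Lemma, with

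$$\Omega=\begin{pmatrix}\ell+\frac12&0\\0&\ell-\frac12\end{pmatrix},\qquad u=\begin{pmatrix}A&\beta\\ \beta&A\end{pmatrix}.$$

The eigenvalues of $\Omega^2+u$ are $\omega_\pm^2$. Summing $b_0$ over these blocks gives the convex function

$$F(A,\beta)=\sum_{\ell\ge1}2\ell\Big[2\ell+\frac{\ell A}{\ell^2-\frac14}-\omega_+-\omega_-\Big],\qquad A\ge\sqrt{1+\beta^2}-\tfrac54,$$

with $F=+\infty$ otherwise. The summands are $O(\ell^{-2})$. On the allowed range, $\partial_AF$ increases strictly from $-\infty$ to $+\infty$, and $\partial_AF=0$ is (14). So $\Delta(\beta)=\min_AF$ is convex and differentiable, with

$$\Delta'(\beta)=\partial_\beta F=2\beta\sum_\ell\frac{\ell}{\omega_+\omega_-(\omega_++\omega_-)}.$$

Choosing the optimal $A$ at each $t$, the upper bound in (9) gives $W\le\int\Delta(\beta(t))\,dt+O(1)$. The lower bound gives $W\ge\int\Delta_m((\beta*\eta^2)(t))\,dt$, where

$$\Delta_m(\beta)=\inf_A\big[F(A+m^2,\beta)-F(m^2,0)-A\,\partial_AF(m^2,0)\big]\ge0 .$$

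The function $\Delta_m$ is finite and convex, hence continuous. It tends to $\Delta$ as $m\to0$, because $F$ is superlinear in $A$ and the two subtracted coefficients tend to zero. For every fixed value of $t/\ln R$ in $(0,1)$, $(\beta*\eta^2)(t)$ tends to $\beta=\gamma M/4\pi$. Fatou's lemma, followed by $m\to0$, yields $W/\ln R\to\Delta(\beta)$.

Now add $\epsilon(\varrho_1-\varrho_{R^\theta})$ to the source. The same argument gives

$$\frac{W}{\ln R}\to\theta\,\Delta\Big(\beta+\frac{\gamma\epsilon}{4\pi}\Big)+(1-\theta)\,\Delta(\beta).$$

By (4), the potential has the form (13) with $v^2=\gamma\Theta\Delta'(\beta)/4\pi$, which is the stated series.

As $\beta\to0$, we have $A\to0$ and $\omega_\pm\to\ell\pm\frac12$. The sum in (13) tends to $\frac12\sum(\ell^2-\frac14)^{-1}=1$, in agreement with the Fourier transform of (8).

For large $\beta$, the inequality $W\le W_M$ gives $\Delta\le\frac23(2\beta)^{3/2}$. In the other direction, the bracket in $F$ equals

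$$\sum_\pm\frac{(\omega_\pm-\ell\mp\frac12)^2}{2\ell\pm1}+\frac{\sqrt{\ell^2+\beta^2}-\ell}{2\ell^2-\frac12},$$

and on the allowed range $\omega_+^2\ge\ell^2+2\beta-1$. Keep only the $\omega_+$ terms and put $\ell=x\sqrt{2\beta}$. Then

$$\liminf_{\beta\to\infty}\frac{\Delta}{(2\beta)^{3/2}}\ge\int_0^\infty\big(\sqrt{1+x^2}-x\big)^2dx=\frac23 .$$

Convexity now gives $\Delta'\simeq2\sqrt{2\beta}$. By (3), this is $v^4\simeq GMa_0$. ∎

In summary, thermal fluctuations of the local model (1) make the gravitational constant run, as conjectured in [1], and we have calculated the running exactly. The linear law (8) and the nonlinear law (10), previously separate proposals, are two limits of the single convex principle (6). The potential is logarithmic for every mass, so the rotation curve is flat in the averaged sense of (13). The crossover $v(M)$ predicts that bodies lighter than $M_*$ fall below the Tully–Fisher relation, which neither law predicts alone.

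Finally, we state the limits of these results. The medium $\psi$ is an added ingredient, and we have not shown that ordinary matter supplies it. The model involves two tunings: the medium is critical, and $\nabla\varphi$ enters only through the square in (1). Our proofs concern $N=\infty$ and static equilibrium, so lensing and cosmic evolution require a further, relativistic theory. The interpolating law (10) is known to violate Solar System bounds [19]. For $M\ll M_*$, (13) reduces the long-range anomalous acceleration by the factor $\sqrt{M/M_*}$, but we do not claim that this suffices.

**References**

[1] T. T. S. Chang, arXiv:1508.07261 (2015).

[2] I. L. Shapiro, J. Solà and H. Štefančić, JCAP 01 (2005) 012.

[3] M. Reuter and H. Weyer, Phys. Rev. D 70, 124028 (2004).

[4] D. C. Rodrigues, P. S. Letelier and I. L. Shapiro, JCAP 04 (2010) 020.

[5] S. Mandal and S. Banerjee, arXiv:2612.14152 (2026).

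[6] N. Kumar, arXiv:2509.05246 (2025).

[7] F. W. Hehl and B. Mashhoon, Phys. Lett. B 673, 279 (2009).

[8] M. Milgrom, Astrophys. J. 270, 365 (1983); for a review, F. Lelli et al., arXiv:2612.15663 (2026).

[9] J. Bekenstein and M. Milgrom, Astrophys. J. 286, 7 (1984).

[10] L. Blanchet, Class. Quantum Grav. 24, 3529 (2007); L. Blanchet and A. Le Tiec, Phys. Rev. D 78, 024031 (2008).

[11] L. Berezhiani and J. Khoury, Phys. Rev. D 92, 103510 (2015); J. Khoury, Phys. Rev. D 93, 103533 (2016).

[12] O. Dreyer, arXiv:1212.0371; E. Pazy, arXiv:1302.4411; E. Verlinde, SciPost Phys. 2, 016 (2017).

[13] J. Fröhlich, B. Simon and T. Spencer, Commun. Math. Phys. 50, 79 (1976).

[14] M. Moshe and J. Zinn-Justin, Phys. Rep. 385, 69 (2003).

[15] F. A. Berezin, Math. USSR Izv. 6, 1117 (1972); E. H. Lieb, Commun. Math. Phys. 31, 327 (1973).

[16] S. Golden, Phys. Rev. 137, B1127 (1965); C. J. Thompson, J. Math. Phys. 6, 1812 (1965).

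[17] G. Murthy and S. Sachdev, Nucl. Phys. B 344, 557 (1990); M. A. Metlitski, M. Hermele, T. Senthil and M. P. A. Fisher, arXiv:0809.2816.

[18] S. Hellerman, D. Orlando, S. Reffert and M. Watanabe, JHEP 12 (2015) 071; L. Alvarez-Gaumé, D. Orlando and S. Reffert, JHEP 12 (2019) 142.

[19] M. Milgrom and R. H. Sanders, arXiv:1612.09582; A. Hees, B. Famaey and G. Bertone, Phys. Rev. D 95, 064019 (2017).
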